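\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\pa}{pa}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{exm}[lem]{Example}

\title{Inclusion between margins of discrete Bayesian networks is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

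\begin{document}
\maketitle

\begin{abstract}
A Bayesian network with latent variables defines a set of distributions
over its observed variables, and this set is determined by a hyper-graph
called an mDAG. A basic problem in causal inference is to tell from two
such graphs whether every distribution explained by the first is also
explained by the second. We prove that this problem is undecidable when
the observed variables range over all finite state-spaces. It is
$\Pi^0_1$-complete, even if the first graph has no latent variables. The
same construction applies to countable and to real-valued variables.

It follows that no effective system of graphical rules is complete for
the inclusion order of marginal models, and that no computable function
bounds the number of states needed to refute an inclusion. The difficulty
lies entirely in the inequality constraints. The proof represents
inclusion exactly as a guessing game, and encodes the domino problem in
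the relative rarity of the values of independent random variables.
\end{abstract}

\section{Introduction}

Directed acyclic graphs (DAGs) are the standard language for causal
hypotheses, and learning them from observational data depends on knowing
how their models are related. If every distribution allowed by one graph
is allowed by another, then no data can refute the second and spare the
first. This relation, called \emph{inclusion} or \emph{observational
dominance}, underlies the definitions of a minimal causal structure and
of inferred causation \citep[Section 2.3]{pearl09}. When all variables are
observed it is well understood. \citet{chickering02}, proving a conjecture
of \citet{meek97}, showed that it is generated by two local operations on
graphs, and deduced the consistency of greedy equivalence search.

Most causal hypotheses also involve unobserved variables. \citet{evans16}
showed that the resulting margins are represented by a class of
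hyper-graphs, the mDAGs, and began the programme of comparing their models
by graphical rules. Further rules have been found since, and
\citet{ansanelli25} have used them to determine the inclusion order on
three observed variables and part of the order on four. For any one finite
state-space the comparison can be made by quantifier elimination. It has
therefore been reasonable to hope that a longer list of rules, or a bound
on the state-spaces that need to be examined, would settle the problem in
general.

In this paper we show that neither exists. There is no algorithm that
takes two mDAGs and decides whether the model of the first is contained in
that of the second on all finite state-spaces (Theorem \ref{thm:main}).
This remains so when the first graph is a fully observed DAG. In other
words, one cannot decide whether the constraints of a latent variable
model follow from the conditional independences of a single Bayesian
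network.

The obstacle to such a result is that a single graph promises very little.
It cannot require a variable to be uniform, to be a function of others, or
even to be non-constant, and these are the conditions normally used to
encode computation in random variables. To prove an inclusion we have to
reproduce \emph{every} distribution of one graph with the other, exactly.
Our construction rests on a property that all discrete distributions
share: the $k$th most probable value of a variable can carry one of $k$
hidden messages without any change to the variable's law. Which variables
can carry which others then depends on the ranks of their values. We use
the iterated logarithms of these ranks as coordinates in the plane, and
arrange that the second graph can reproduce the first precisely when a
given set of tiles covers the plane.

Section \ref{sec:models} gives definitions, states the main theorem and
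reviews earlier work. Section \ref{sec:games} introduces guessing games.
In Section \ref{sec:graphs} we turn games into pairs of mDAGs, and in
Section \ref{sec:tiles} we turn sets of tiles into games. Section
\ref{sec:main} completes the proof and draws consequences, and Section
\ref{sec:discuss} describes what is left open.

\section{Marginal Models} \label{sec:models}

All random variables take values in standard Borel spaces, and all
functions are measurable. We write $[n]=\{1,\ldots,n\}$, and logarithms are
to base 2.

\begin{dfn}[mDAG]
An \emph{mDAG} $\G$ is a DAG on a finite set $V$ together with a
simplicial complex on $V$, whose members are called \emph{faces}. Maximal
faces are \emph{facets}. The \emph{canonical DAG} $\bar\G$ is obtained by
adding, for each facet of size at least two, a new vertex whose children
are the members of that facet.

Given a state-space $\X_V=\times_{v\in V}\X_v$, the \emph{marginal model}
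$\M(\G)$ is the set of laws on $\X_V$ that can be generated by equations
\begin{equation} \label{eqn:sep}
X_v=f_v\big(X_{\pa(v)},\,(U_B:B\ni v),\,E_v\big),\qquad v\in V.
\end{equation}
Here $B$ ranges over the facets, and the \emph{latent variables} $U_B$ and
\emph{errors} $E_v$ are all independent.
\end{dfn}

We use the following facts from \citet{evans16}. Every margin of a DAG
model with unrestricted latent variables has this form. The latent
variables and errors may be taken to be uniform on $(0,1)$. The model is
unchanged if further independent latent variables are attached to any of
the faces, and it can only grow when edges or faces are added. We may
therefore specify an mDAG by listing the parents and latent variables of
each vertex.

\begin{dfn}[Inclusion]
For mDAGs $\G,\HH$ with the same vertices, write $\G\preceq\HH$ if
$\M(\G)\subseteq\M(\HH)$ on every finite state-space.
\end{dfn}

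This is the observational dominance order of \citet{ansanelli25}. We
relate it to the following classical problem. A \emph{tile set} $\T$ is a
finite non-empty set of unit squares with coloured sides. A
\emph{pattern} is a map from a subset of $\mathbb{Z}^2$ to $\T$, and it is
\emph{legal} if adjacent tiles agree on their common side. We say that
$\T$ \emph{tiles the plane} if there is a legal pattern on
$\mathbb{Z}^2$. By compactness, this holds if and only if there are legal
patterns on arbitrarily large squares. From a Turing machine one can
compute a tile set that tiles the plane if and only if the machine never
halts \citep{berger66,robinson71}.

\begin{thm} \label{thm:main}
From a tile set $\T$ one can compute mDAGs $\G$ and $\HH$, with the same
vertices, such that:
\begin{enumerate}[(a)]
\item if $\T$ tiles the plane, then $\M(\G)\subseteq\M(\HH)$ on every
state-space, finite or not;
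\item otherwise, on some finite state-space there is a strictly positive
distribution in $\M(\G)\setminus\M(\HH)$.
\end{enumerate}
The graph $\G$ may be taken to be a DAG. The relation $\G\preceq\HH$ is
$\Pi^0_1$-complete, and in particular undecidable.
\end{thm}

Here $\Pi^0_1$-complete means many-one equivalent to the complement of the
halting problem.

\subsection{Existing Results}

The conditional independences of a marginal model can be read from the
graph, so comparing them is a finite problem; see \citet{ali09} for
equivalence in this sense. The remaining equality constraints are those of
the nested Markov model \citep{richardson23}, and \citet{evans18} proved
that for discrete variables there are no others. Marginal models also
satisfy inequalities, of which Bell's are the best known.

Sufficient conditions for two marginal models to be equal or nested were
given by \citet{evans16}, \citet{henson14} and \citet{ansanelli25}. The
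last of these also collects the known methods of separating two models.
\citet{evans23} and \citet{khanna23} study which mDAGs are free of
inequalities. For fixed finite state-spaces, \citet{geiger99} observed
that models with finite latent variables can be compared by quantifier
elimination, and \citet{rosset18} showed that finite latent variables
always suffice. Membership of a single distribution can also be tested by
the inflation hierarchy \citep{navascues20}. None of these results decides
the relation $\preceq$.

The closest undecidability results concern conditional independence.
\citet{li22} reduced a periodic tiling problem to the implication problem
with one variable constrained to be binary, and \citet{li23} and
\citet{kuhne22} showed that the implication problem itself is undecidable.
\citet{li24} proved that it is undecidable whether the \emph{intersection
of two} DAG models is contained in a third. That argument uses the two
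graphs together to impose algebraic relations on the variables. In Theorem
\ref{thm:main} the premise is a single DAG, whose model has an explicit
parameterization, and our proof does not use these results.

\subsection{Two Standard Facts}

The first fact combines disintegration with randomization of probability
kernels \citep[see][]{kallenberg21}.

\begin{lem} \label{lem:sample}
Let $(\nu_\theta)$ be a measurable family of laws on a product of two
spaces. There is a function $r$ with the following property for every
$\theta$: if $A$ has the first margin of $\nu_\theta$ and $E$ is an
independent uniform variable, then $(A,r(\theta,A,E))\sim\nu_\theta$.
\end{lem}

The second is due to \citet{rosset18} and \citet{geiger99}. The short
argument is repeated for mDAGs in the Appendix.

\begin{lem} \label{lem:finite}
On a finite state-space, every member of $\M(\G)$ has a representation
\eqref{eqn:sep} with finite-valued latent variables, and $\M(\G)$ is
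compact. Given $\G$, $\HH$ and the state-space, it is decidable whether
$\M(\G)\subseteq\M(\HH)$.
\end{lem}

\section{Guessing Games} \label{sec:games}

In the games below a dealer produces some independent random variables,
and each player sees a few of them. Players of one kind choose among
options. These choices determine which players of a second kind must guess
a variable that they cannot see. The dealer may collude with each guesser,
but the guessers share no randomness with one another.

\begin{dfn}[Guessing game]
A \emph{game} $\Gamma$ consists of a finite set $N$ of \emph{sources},
finitely many \emph{choosers} and finitely many \emph{guessers}.
\begin{enumerate}[(i)]
\item Each chooser $y$ has a \emph{view} $I_y\subseteq N$ and a finite
non-empty set $O_y$ of \emph{options}.
\item Each guesser $g$ has a view $T_g\subseteq N$, a \emph{target}
$i(g)\in N$, a chooser $y(g)$, and a set $A_g\subseteq O_{y(g)}$ of options
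that activate it.
\end{enumerate}
Let $p=\otimes_{i\in N}p_i$ be a product law. A \emph{strategy} for $p$
consists of mutually independent \emph{keys} $\kappa_g$, a random vector
$S\sim p$ that may depend on the keys in any way, and functions $c_y$ and
$\varphi_g$, where $c_y$ takes values in $O_y$. Guesser $g$ is
\emph{active} if $c_y(S_{I_y})\in A_g$ for $y=y(g)$. The strategy
\emph{wins} if, almost surely, every active guesser satisfies
\[
\varphi_g(S_{T_g},\kappa_g)=S_{i(g)}.
\]
The game is \emph{winnable} if it has a winning strategy for every product
law on finite sets, and \emph{universally winnable} if it has one for every
product law.
\end{dfn}

\begin{exm}
A single guesser can always be right, since its target can be set equal to
its key. Two guessers with empty views and the same non-constant target
cannot both always be right, since their guesses are independent.
\end{exm}

The next lemma makes this quantitative. It is related to the fact that
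perfect correlation requires a common ancestor \citep{fritz12,evans16}.

\begin{lem} \label{lem:mono}
Let $\kappa_1,\ldots,\kappa_m$ be independent, where $m\geq2$. Let $Z$ and
$X$ be finite-valued and independent of one another, but not necessarily
of the $\kappa_j$. Let $B$ be a set of at most $Q$ values of $Z$, and $C$ a
set of values of $X$ each having probability at most $1/D$. Then for any
functions $\varphi_j$,
\[
\Pr\big(Z\in B,\ X\in C,\ \varphi_j(Z,\kappa_j)=X\text{ for all }j\big)
\leq\left(\frac{Q}{D^{m-1}}\right)^{1/m}.
\]
\end{lem}

\begin{proof}
Put $q_j(z,x)=\Pr(\varphi_j(z,\kappa_j)=x)$. The contribution of
$(z,x)\in B\times C$ is at most
\[
\min\Big\{\frac{\Pr(Z=z)}{D},\ \prod_j q_j(z,x)\Big\}
\leq\Big(\frac{\Pr(Z=z)}{D}\Big)^{1-1/m}\prod_j q_j(z,x)^{1/m}.
\]
The last product is at most $m^{-1}\sum_j q_j(z,x)$, so its sum over $x$
is at most 1. Finally $\sum_{z\in B}\Pr(Z=z)^{1-1/m}\leq Q^{1/m}$ by
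H\"older's inequality.
\end{proof}

\subsection{Constraints on the Choosers}

A \emph{constrained game} is a game together with a non-empty set
$\C\subseteq\times_y O_y$. To win it, a strategy must in addition have
$(c_y(S_{I_y}))_y\in\C$ almost surely. Constraints can be eliminated.

\begin{lem} \label{lem:constraint}
From a constrained game $(\Gamma,\C)$ one can compute a game $\Gamma'$
such that:
\begin{enumerate}[(a)]
\item if $(\Gamma,\C)$ is universally winnable then so is $\Gamma'$;
\item if $\Gamma'$ is winnable then so is $(\Gamma,\C)$.
\end{enumerate}
\end{lem}

\begin{proof}
Add a chooser, the \emph{referee}, who sees all the original sources and
has option set $\C$. For each original chooser $y$ and each $o\in O_y$, add
one source and two guessers with empty views who target it. The first is
active when $y$ chooses $o$. The second is active when the $y$-component of
the referee's choice is not $o$.

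(a) Play a winning strategy on the original sources, and let the referee
report the choices that are actually made. Exactly one guesser in each new
pair is then active. Give each new guesser a fresh key having the law of
its target, let it guess this key, and set each new source equal to the key
of its active guesser. Conditionally on the original sources, the new ones
are independent and have the required laws.

(b) Let $p$ be a finite product law for the original sources. Make each
new source uniform on $[D]$, where $D^{-1/2}$ is smaller than every
non-zero $p(s)$, and take a winning strategy for $\Gamma'$. Suppose that at
some $s$ with $p(s)>0$ a chooser $y$ picks $o$ and the referee reports
something else for $y$. Then both guessers for $(y,o)$ are right with
probability at least $p(s)$. This contradicts Lemma \ref{lem:mono} with
$m=2$ and $Q=1$. So the actual choices agree with the referee's report,
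which lies in $\C$. Discarding the additions leaves a winning strategy for
$(\Gamma,\C)$.
\end{proof}

\section{From Games to mDAGs} \label{sec:graphs}

\begin{dfn} \label{dfn:graphs}
Given an unconstrained game $\Gamma$, the mDAGs $\G_\Gamma$ and
$\HH_\Gamma$ have as vertices the sources, the choosers, one further vertex
$t$, and four vertices $h_g,u_g,v_g,w_g$ for each guesser $g$. The
non-trivial facets of $\G_\Gamma$ are the sets $\{h_g,u_g\}$ and
$\{h_g,v_g,w_g\}$. The rest of the structure is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
vertex & parents in $\G_\Gamma$ & parents in $\HH_\Gamma$ & latent variables in $\HH_\Gamma$\\ \hline
$i\in N$ & none & none & $\kappa_0$ and every $\kappa_g$\\
$t$ & none & none & none\\
$y$ & none & $I_y$ & $\alpha_{y,o}$ for $o\in O_y$\\
$h_g$ & none & $T_g$ & $\kappa_g,\gamma_g,\lambda_g,\beta_g$\\
$u_g$ & $t,y(g),h_g$ & $N,t,y(g),h_g$ & $\gamma_g$\\
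$v_g$ & $i(g)$ & $N,t,h_g,u_g$ & $\lambda_g,\omega_g$, and $\alpha_{y(g),o}$ for $o\notin A_g$\\
$w_g$ & none & $N,t,h_g,u_g,v_g$ & $\beta_g,\omega_g$, and $\alpha_{y(g),o}$ for $o\notin A_g$
\end{tabular}
\end{center}
\end{dfn}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[rv/.style={circle,draw,very thick,minimum size=7mm,inner sep=0.5mm},>=stealth]
\begin{scope}
\node[rv] (h) at (0,0) {$h$};
\node[rv] (u) at (-1.8,0) {$u$};
\node[rv] (v) at (2,0.9) {$v$};
\node[rv] (w) at (2,-0.9) {$w$};
\node[rv] (y) at (-2.5,1.5) {$y$};
\node[rv] (t) at (-1.1,1.5) {$t$};
\node[rv] (i) at (0.5,1.5) {$i$};
\node[circle,fill=red,minimum size=2mm,inner sep=0mm] (U) at (1.2,0) {};
\draw[->,very thick,red] (U) -- (h);
\draw[->,very thick,red] (U) -- (v);
\draw[->,very thick,red] (U) -- (w);
\draw[<->,very thick,red] (h) to[bend left=40] (u);
\draw[->,very thick,blue] (h) -- (u);
\draw[->,very thick,blue] (y) -- (u);
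\draw[->,very thick,blue] (t) -- (u);
\draw[->,very thick,blue] (i) -- (v);
\node at (0,-1.7) {(a)};
\end{scope}
\begin{scope}[xshift=6.5cm]
\node[rv] (h) at (0,0) {$h$};
\node[rv] (u) at (-1.8,0) {$u$};
\node[rv] (v) at (2,0.9) {$v$};
\node[rv] (w) at (2,-0.9) {$w$};
\draw[<->,very thick,red] (h) -- (u);
\draw[<->,very thick,red] (h) -- (v);
\draw[<->,very thick,red] (h) -- (w);
\draw[<->,very thick,red] (v) -- (w);
\node at (0,-1.7) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The part of $\G_\Gamma$ that belongs to a guesser with target
$i$ and chooser $y$. (b) The faces of $\HH_\Gamma$ on $h,u,v,w$; directed
edges are not shown.}
\label{fig:gadget}
\end{center}
\end{figure}

Every edge and face of $\G_\Gamma$ is present in $\HH_\Gamma$, except for
the faces $\{h_g,v_g,w_g\}$; see Figure \ref{fig:gadget}. There are two ways
for $\HH_\Gamma$ to manage without such a face. Either $v_g$ and $w_g$
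learn the value at $y(g)$ from a latent variable, or $h_g$ guesses the
value at $i(g)$. The next two propositions show that both ways work, and
that for some distributions there is no other. When dealing with one
guesser we drop the subscript $g$, and write $y=y(g)$ and $i=i(g)$.

\begin{prop} \label{prop:forward}
Let $P\in\M(\G_\Gamma)$, on any state-space. If $\Gamma$ has a winning
strategy for the law of $X_N$ under $P$, then $P\in\M(\HH_\Gamma)$.
\end{prop}

\begin{proof}
Under $P$ the variables at the sources, the choosers and $t$ are mutually
independent. Given these, the quadruples $(X_h,X_u,X_v,X_w)$ of different
guessers are independent. After absorbing the errors into the latent
variables, each quadruple is generated by
\begin{align*}
X_h&=f_h(U,U'), & X_u&=f_u(U',X_h,X_y,X_t),\\
X_v&=f_v(U,X_i), & X_w&=f_w(U),
\end{align*}
with $U,U'$ independent and uniform. Denote its law by $\nu_\theta$, where
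$\theta$ is the value of $(X_i,X_y,X_t)$. The margin of $X_h$ under
$\nu_\theta$ does not depend on $\theta$.

We split $U$ into two independent pieces, as in the appendix of
\citet{evans16}, but in a way that depends on the value of $X_i$. By Lemma
\ref{lem:sample} there is a function $r$ such that, for every $\xi$ and for
independent uniform $\lambda,\beta$,
\begin{equation} \label{eqn:split}
\Big(f_v(\lambda,\xi),\ r\big(\xi,f_v(\lambda,\xi),\beta\big)\Big)
\quad\text{has the same law as}\quad\big(f_v(U,\xi),\,U\big).
\end{equation}

We now give equations for $\HH_\Gamma$. Let the $\kappa_g$ be the keys of
the winning strategy, and let all other latent variables be uniform. By
Lemma \ref{lem:sample} we may take $S$ to be a function of the keys and
$\kappa_0$; put $X_N=S$. Generate $X_t$ from its error. Each chooser $y$
computes $o=c_y(X_{I_y})$ and generates $X_y$, with the required law, from
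$\alpha_{y,o}$ alone. These variables now have the correct joint
distribution.

The vertex $h$ computes the guess $\hat\xi=\varphi_g(X_{T_g},\kappa_g)$ and
takes the value
\[
X_h=f_h\Big(r\big(\hat\xi,f_v(\lambda,\hat\xi),\beta\big),\ \gamma\Big).
\]
Condition on $X_t$ and on all the variables $\kappa$ and $\alpha$. This
fixes $\theta$ and $\hat\xi$. By \eqref{eqn:split}, $X_h$ has the correct
conditional law \emph{whether or not the guess is right}. The vertices
$u,v,w$ see $X_N$, so they know whether $g$ is active.

If $g$ is active, put
\[
X_u=f_u(\gamma,X_h,X_y,X_t),\qquad X_v=f_v(\lambda,X_i),\qquad
X_w=f_w\big(r(X_i,X_v,\beta)\big).
\]
In this case $\hat\xi=X_i$ almost surely, so the quadruple has conditional
law $\nu_\theta$ by \eqref{eqn:split}.

If $g$ is inactive, then $y$ has chosen some $o\notin A_g$. Both $v$ and
$w$ can compute $o$, and both see $\alpha_{y,o}$, so they can compute $X_y$.
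Thus $u,v,w$ all know $\theta$. Using Lemma \ref{lem:sample} and their own
errors, they draw their values in turn from the conditional laws under
$\nu_\theta$ given the earlier members of $(X_h,X_u,X_v,X_w)$. Again the
quadruple has conditional law $\nu_\theta$.

Different quadruples use disjoint sets of the remaining latent variables
and errors, so they are conditionally independent. The joint law is
therefore $P$.
\end{proof}

The converse uses the equality case of the Cauchy--Schwarz inequality to
pin down the function computed at $h$. Inequalities of this kind were
applied to networks by \citet{renou19}.

\begin{prop} \label{prop:back}
For each finite product law $p$ there is a distribution
$P\in\M(\G_\Gamma)$, on a finite state-space, such that if
$P\in\M(\HH_\Gamma)$ then $\Gamma$ has a winning strategy for $p$.
\end{prop}

\begin{proof}
Relabel so that every source takes values in $[n]$. Let $\F=\{0,1\}^n$,
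with addition modulo 2, and put $D=2^n$ and $L=D^{\max_y|O_y|}$. Write
$\pi_\xi(k)$ for the first $\xi$ bits of $k\in\F$.

Define $P$ as follows. Independently, let $X_N\sim p$, let each $X_y$ be
uniform on $[L]$, and let $X_t$ be a uniformly chosen function
$[L]\to\F$. For each guesser take independent uniform $U,U'\in\F$ and put
\[
X_h=U+U',\qquad X_u=\mathbf{1}\{X_h+U'=X_t(X_y)\},\qquad
X_v=\pi_{X_i}(U),\qquad X_w=U.
\]
Then $P\in\M(\G_\Gamma)$. Note that $X_u=1$ if and only if $U=X_t(X_y)$.

Suppose that $P$ has a representation in $\HH_\Gamma$. Absorb the errors of
$h,u,v,w$ into $\kappa_g,\gamma,\lambda,\beta$ respectively, those of the
sources into $\kappa_0$, and that of each $y$ into one of the
$\alpha_{y,o}$. We take the $\kappa_g$ as keys and put $S=X_N$, which is a
function of the variables $\kappa$ alone. We write $|\cdot|$ for the
probability of a set of values of some or all of $\gamma,\lambda,\beta$.

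\emph{Step 1: the choices.} Fix a chooser $y$ and a value of $X_{I_y}$ with
positive probability. At this value, $X_y$ is given by a function $Y$ of
the independent variables $\alpha_o=\alpha_{y,o}$, and $Y$ is uniform on
$[L]$. Order the options, and write $\alpha_{-o}$ for all these variables
except $\alpha_o$. By the chain rule for mutual information and
independence,
\[
\log L=\sum_o I(Y;\alpha_o\mid\alpha_{<o})
\leq\sum_o I(Y;\alpha_o\mid\alpha_{-o})=\sum_o H(Y\mid\alpha_{-o}).
\]
Hence $H(Y\mid\alpha_{-o})\geq\log D$ for some $o$, and we let $c_y$ choose
such an $o$. With positive probability, the conditional law of $Y$ given
$\alpha_{-o}$ then has at least $D$ atoms.

\emph{Step 2: the guesses.} For a set $R$ of triples
$(\gamma,\lambda,\beta)$, let $\sigma(R)$ be the probability of the set of
pairs $(\gamma,\lambda)$ whose section in $R$ has positive probability. By
Fubini's theorem, changing $R$ by a null set does not change $\sigma(R)$.

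For each value $\rho$ of $(X_{T_g},\kappa_g)$, let $R(\rho)$ be the set of
triples at which $h$ takes the value $0\in\F$. Define
$\varphi_g(\rho)=\xi$ if $\sigma(R(\rho))=2^{-\xi}$ for some $\xi\in[n]$,
and $\varphi_g(\rho)=1$ otherwise. This function is measurable.

It remains to show that the strategy wins. Fix $s$ with $p(s)>0$ and a
guesser $g$ that is active at $s$. Put $\xi=s_i$, and write $\Pr_s$ for
probability given $X_N=s$. This conditioning affects only the variables
$\kappa$.

\emph{Step 3: probing the secret.} Let $o\in A_g$ be the choice of $y$ at
$s$, and put $\zeta=(\alpha_{-o},\omega)$. Since $v$ and $w$ do not see
$\alpha_o$, the variable $\zeta$ includes all their latent variables other
than $\lambda$ and $\beta$. By Step 1 there are distinct values
$y_k\in[L]$, indexed by $k\in\F$, such that the set
\[
\Omega=\{\zeta:\Pr(Y=y_k\mid\zeta)>0\text{ for all }k\in\F\}
\]
has positive probability. Fix a function $\tau:[L]\to\F$ with
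$\tau(y_k)=k$ for every $k$.

In the following definitions we evaluate the structural functions at
$X_N=s$, $X_t=\tau$ and $X_h=0$. Let $B_k$ be the set of $\gamma$ at which
$u$ takes the value 1 when $X_y=y_k$. Let $F_v(\zeta,\lambda)$ be the value
of $v$ when $X_u=1$, and $F_w(\zeta,x,\beta)$ the value of $w$ when $X_u=1$
and $X_v=x$. These two functions do not involve $k$, because $y$ is not a
parent of $v$ or $w$. Put
\begin{equation} \label{eqn:rect}
C_k^\zeta=\{\lambda:F_v(\zeta,\lambda)=\pi_\xi(k)\}\times
\{\beta:F_w(\zeta,\pi_\xi(k),\beta)=k\}.
\end{equation}
For each $\zeta$ these sets are disjoint.

Let $\mathcal{E}_k$ be the event $\{X_h=0,\ \gamma\in B_k\}$. Under
$\Pr_s$, the vector $(X_h,\gamma,\lambda,\beta)$ is independent of
$(X_t,X_y,\zeta)$. Therefore
\begin{equation} \label{eqn:mass}
\Pr\nolimits_s(\mathcal{E}_k)
=P(X_h=0,X_u=1\mid X_N=s,X_t=\tau,X_y=y_k)=D^{-2}.
\end{equation}
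Under $P$, the values $X_N=s$, $X_t=\tau$, $X_y=y_k$, $X_h=0$ and $X_u=1$
force $(X_v,X_w)=(\pi_\xi(k),k)$. By the same independence,
\[
\E_\zeta\Big[\Pr(Y=y_k\mid\zeta)\,
\Pr\nolimits_s\big(\mathcal{E}_k\cap\{(\lambda,\beta)\notin C_k^\zeta\}\big)\Big]=0,
\]
where the second probability is computed with $\zeta$ held fixed. We can
therefore fix one $\zeta\in\Omega$ such that, writing $C_k=C_k^\zeta$,
\begin{equation} \label{eqn:contain}
\mathcal{E}_k\subseteq\{(\lambda,\beta)\in C_k\}\quad
\text{$\Pr\nolimits_s$-almost surely, for every }k.
\end{equation}

\emph{Step 4: rigidity.} By \eqref{eqn:contain} the events
$\mathcal{E}_k$ are almost surely disjoint. So on $\mathcal{E}_k$ the
variable $\gamma$ almost surely lies in
$B_k'=B_k\setminus\bigcup_{l\neq k}B_l$, and the sets $B'_k$ are disjoint.
Now \eqref{eqn:mass} gives $D^{-2}\leq|B_k'|\,|C_k|$, whence
\[
1\leq\sum_k\sqrt{|B_k'|\,|C_k|}\leq\sum_k\frac{|B_k'|+|C_k|}{2}\leq1.
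\]
Equality holds throughout. Hence $|B_k'|=|C_k|=1/D$, and $\mathcal{E}_k$ is
almost surely equal to $\{(\gamma,\lambda,\beta)\in B_k'\times C_k\}$.
Since $\Pr_s(X_h=0)=1/D$, the events $\mathcal{E}_k$ exhaust $\{X_h=0\}$.
Thus, $\Pr_s$-almost surely,
\[
X_h=0\iff(\gamma,\lambda,\beta)\in R:=\bigcup_k B_k'\times C_k.
\]
By Fubini's theorem, $R(s_{T_g},\kappa_g)$ differs from $R$ by a null set
for $\Pr_s$-almost every $\kappa_g$.

The sets $C_k$ have total probability 1, and each $\xi$-bit prefix is
shared by $2^{n-\xi}$ values of $k$. The first factor in \eqref{eqn:rect}
therefore has probability $2^{-\xi}$, and the second has positive
probability. It follows that $\sigma(R)=\sum_k|B_k'|\,2^{-\xi}=2^{-\xi}$.
So $\varphi_g(s_{T_g},\kappa_g)=\xi$ holds $\Pr_s$-almost surely, as
required.
\end{proof}

Together the two propositions give an exact correspondence.

\begin{thm} \label{thm:games}
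$\G_\Gamma\preceq\HH_\Gamma$ if and only if $\Gamma$ is winnable. If
$\Gamma$ is universally winnable, then
$\M(\G_\Gamma)\subseteq\M(\HH_\Gamma)$ on every state-space.
\end{thm}

\section{From Tilings to Games} \label{sec:tiles}

A \emph{register} is an ordered set of six sources. In the next game two
registers give the coordinates of a point in the plane, and two more give
a second point. Two players describe the tiles around these points, and
must agree when the points are close. Comparing overlapping answers from
separated players is a familiar device from two-prover proof systems
\citep[see][]{babai91}. Here we must also make the players assess
closeness truthfully, although the laws of the registers are arbitrary.

\begin{dfn}[Tiling game]
Let $\T$ be a tile set, let $\Lambda=\{-3,\ldots,3\}^2$, and put
$m(\delta)=3\cdot2^{|\delta|}$. The constrained game $\Gamma_\T$ has four
disjoint registers $N_1,N_1',N_2,N_2'$ and four choosers.
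\begin{enumerate}[(i)]
\item Two \emph{painters}, with views $N_1\cup N_2$ and $N_1'\cup N_2'$,
choose patterns $a:\Lambda\to\T$ and $a':\Lambda\to\T$ respectively.
\item For $d=1,2$, a \emph{surveyor} with view $N_d\cup N_d'$ chooses a
pair $(\delta_d,i_d)\in\{-4,\ldots,4\}\times[6]$.
\end{enumerate}
For each option $(\delta,i)$ of surveyor $d$ there are $m(\delta)$ guessers
activated by that option alone. If $\delta\leq0$, they have view $N_d$ and
target the $i$th source of $N_d'$. If $\delta\geq1$, they have view $N_d'$
and target the $i$th source of $N_d$.

The constraint applies only when $|\delta_1|\leq3$ and $|\delta_2|\leq3$.
It then requires that $a'$ is legal, and that
\begin{equation} \label{eqn:agree}
a'(z)=a\big(z+(\delta_1,\delta_2)\big)
\quad\text{whenever both sides are defined.}
\end{equation}
\end{dfn}

\subsection{Hidden Messages}

Suppose that the law $p$ of a register is a product of discrete laws.
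Number the atoms of each source $1,2,\ldots$ in order of non-increasing
mass, and call this number the \emph{rank}. For an atom $x$ of $p$, let
$\mu(x)$ be the least of its six ranks.

Suppose that each of finitely many guessers $g$ is assigned a positive
integer $M_g(x)$ for every $x$. Let its key be a list
$\kappa_g=(\kappa_{g,x})_x$, where all the $\kappa_{g,x}$ are independent
and $\kappa_{g,x}$ is uniform on $[M_g(x)]$. An \emph{instruction}
specifies, for each $x$, a set $J(x)$ of guessers with
\[
\prod_{g\in J(x)}M_g(x)\leq\mu(x)^6,
\]
and a message $n_g(x)\in[M_g(x)]$ for each $g\in J(x)$. The next lemma
delivers these messages by feeding the keys into the sequential sampling
scheme of \citet{chao82}.

\begin{lem} \label{lem:carry}
Given an instruction, one can use the keys and independent randomness to
draw $X\sim p$ so that, almost surely, $\kappa_{g,X}=n_g(X)$ for all
$g\in J(X)$.
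\end{lem}

\begin{proof}
List the atoms as $x_1,x_2,\ldots$ in non-decreasing order of the sum of
their ranks. Put $F_k=p(x_1)+\cdots+p(x_k)$ and $r_k=p(x_k)/F_k$. At least
$\mu(x_k)^6$ atoms have ranks that are coordinatewise at most those of
$x_k$. Each of them has mass at least $p(x_k)$ and is listed no later than
$x_k$. Hence $r_k\leq\mu(x_k)^{-6}$.

Say that $x_k$ is \emph{accepted} if $\kappa_{g,x_k}=n_g(x_k)$ for all
$g\in J(x_k)$, and an independent coin with success probability
$r_k\prod_{g\in J(x_k)}M_g(x_k)\leq1$ succeeds. These events are
independent and have probabilities $r_k$. We have $r_1=1$ and
$\sum_k r_k\leq1/p(x_1)$, so almost surely there is a last accepted atom.
Call it $X$. Then
\[
\Pr(X=x_k)=r_k\prod_{l>k}\frac{F_{l-1}}{F_l}=r_kF_k=p(x_k).\qedhere
\]
\end{proof}

The law of $X$ is the same for every instruction. So if the instruction is
computed from variables that are independent of these keys and coins, then
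$X$ is independent of those variables.

\begin{prop} \label{prop:win}
If $\T$ tiles the plane, then $\Gamma_\T$ is universally winnable.
\end{prop}

\begin{proof}
We treat discrete laws here, and the extension to other laws in the
Appendix. Define the \emph{level} of a register value by
$\ell(x)=\lfloor\log\log\mu(x)\rfloor$ if $\mu(x)\geq2$, and $\ell(x)=0$
otherwise.

\emph{The choices.} Fix a tiling of the plane. A painter who sees
$(x_1,x_2)$ reports the pattern of this tiling centred at
$(\ell(x_1),\ell(x_2))$. A surveyor who sees $x$ on $N_d$ and $x'$ on
$N_d'$ chooses
\[
\delta(x,x')=\begin{cases}
-4 & \text{if }\mu(x')=1,\\
4 & \text{if }\mu(x')>1\text{ and }\mu(x)=1,\\
\ell(x')-\ell(x)\text{, truncated to }[-4,4], & \text{otherwise,}
\end{cases}
\]
together with the index of a source of least rank in the targeted
register. If $|\delta|\leq3$ then $\delta=\ell(x')-\ell(x)$, so the
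constraint is satisfied.

We claim that
\begin{equation} \label{eqn:fits}
\mu(x')^{m(\delta)}\leq\mu(x)^6\ \text{ if }\delta\leq0,\qquad
\mu(x)^{m(\delta)}\leq\mu(x')^6\ \text{ if }\delta\geq1.
\end{equation}
This is trivial in the first two cases of the definition. In the third
case, $\delta\leq0$ implies $\ell(x')\leq\ell(x)+\delta$. Then
$\log\mu(x')\leq2^{\delta+1}\log\mu(x)$, and $m(\delta)2^{\delta+1}=6$. The
argument for $\delta\geq1$ is symmetric.

\emph{The guesses.} A guesser $g$ belonging to the option $(\delta,i)$ has
a key as in Lemma \ref{lem:carry}, with
$M_g(x)=\lfloor\mu(x)^{6/m(\delta)}\rfloor$ for each value $x$ of the
register that it sees. On seeing $x$ it guesses that its target has rank
$\kappa_{g,x}$. The guessers of any one option form an admissible set
$J(x)$. By \eqref{eqn:fits}, when they are active the rank of their target
is an admissible message.

\emph{The sources.} The pairs $(N_1,N_1')$ and $(N_2,N_2')$ are dealt
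independently. Consider one pair, with laws $p$ and $q$. Either register
may have to carry a message about the other, so we deal in stages. Put
$B(x)=\{x':\delta(x,x')\leq0\}$. This set contains the atom whose ranks
all equal 1, so $q(B(x))>0$.
\begin{enumerate}[1.]
\item Independently of each other and of the keys, draw proposals
$Z_x\sim q(\,\cdot\mid B(x))$ for all $x$.
\item Draw $X\sim p$ by Lemma \ref{lem:carry}, using the keys of the
guessers who see $N_d$. The instruction at $x$ is to send $\mu(Z_x)$ to the
guessers who are active at $(x,Z_x)$.
\item Draw $W\sim q$ by Lemma \ref{lem:carry}, using the keys of the
guessers who see $N_d'$. The instruction at $x'\notin B(X)$ is to send
$\mu(X)$ to the guessers who are active at $(X,x')$. At $x'\in B(X)$
nothing is sent.
\item Put $X'=Z_X$ if $W\in B(X)$, and $X'=W$ otherwise.
\end{enumerate}
By the remark after Lemma \ref{lem:carry}, the variables $(Z_x)_x$, $X$ and
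$W$ are independent. Hence $\Pr(X'=x'\mid X=x)$ equals $q(x')$ for
$x'\notin B(x)$, and equals $q(B(x))\,q(x'\mid B(x))=q(x')$ for
$x'\in B(x)$. So $(X,X')\sim p\otimes q$. If $X'\in B(X)$ then $X'=Z_X$,
and the active guessers are right by stage 2. Otherwise $X'=W$, and they
are right by stage 3.
\end{proof}

\subsection{Recovering a Tiling}

\begin{prop} \label{prop:tile}
If $\Gamma_\T$ is winnable, then $\T$ tiles the plane.
\end{prop}

\begin{proof}
Fix $K\geq1$. We find a legal pattern on $\{0,\ldots,K\}^2$.

For a large integer $n$, put $D_j=2^{n16^j}$ and $D_j'=D_j^4$, so that
$D_{j+1}=(D_j')^4$. Let each source in $N_1\cup N_2$ consist of a uniform
label $j\in\{0,\ldots,K\}$, followed by a uniform element of $[D_j]$. Define
the sources in $N_1'\cup N_2'$ in the same way using $D_j'$. Take a winning
strategy for this product law. A register value has \emph{type} $j$ if all
six of its labels are $j$.

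\emph{The surveyors.} Fix $d$ and $j<K$. We claim that, with conditional
probability tending to 1 as $n\to\infty$,
\begin{equation} \label{eqn:survey}
\begin{aligned}
\delta_d&\in\{1,2,3\}&&\text{given that $(N_d,N_d')$ have types }(j,j),\\
\delta_d&\in\{-3,-2,-1,0\}&&\text{given that $(N_d,N_d')$ have types }(j+1,j).
\end{aligned}
\end{equation}
In each case there is a smaller register, whose sources have $D$ values of
the given label, and a larger one whose sources have $D^4$. Here $D=D_j$ in
the first case and $D=D_j'$ in the second. The options to be excluded are
of two kinds.

For the first kind, at least 3 guessers see the smaller register and target
a source in the larger. For the second kind, which has $|\delta|=4$, there
are 48 guessers who see the larger register and target a source in the
smaller. If an option is chosen then all its guessers are right. By Lemma
\ref{lem:mono}, the probability that this happens and the types are as
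given is at most
\[
\big(D^6/D^{8}\big)^{1/3}\qquad\text{or}\qquad\big(D^{24}/D^{47}\big)^{1/48}
\]
respectively. Both bounds tend to 0, while the given types have probability
$(K+1)^{-12}$. This proves the claim.

For each $d$ and $j$, pick values $x_{d,j}$ of $N_d$ and $x'_{d,j}$ of
$N_d'$ independently and uniformly among those of type $j$. If $n$ is large
then, by a union bound, some selection satisfies \eqref{eqn:survey} at all
the pairs $(x_{d,j},x'_{d,j})$ and $(x_{d,j+1},x'_{d,j})$ with $j<K$. Fix
such a selection. Define integers $e_{d,j}$ and $e'_{d,j}$ by $e_{d,0}=0$
and
\[
e'_{d,j}-e_{d,j}=\delta_d(x_{d,j},x'_{d,j}),\qquad
e'_{d,j}-e_{d,j+1}=\delta_d(x_{d,j+1},x'_{d,j}).
\]
Then $e_{d,j}<e'_{d,j}\leq e_{d,j+1}$, and both gaps are at most 3.

\emph{The painters.} Let $a_{jk}$ be the first painter's pattern at
$(x_{1,j},x_{2,k})$, translated to have centre $(e_{1,j},e_{2,k})$. For
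$j,k<K$, let $a'_{jk}$ be the second painter's pattern at
$(x'_{1,j},x'_{2,k})$, translated to have centre $(e'_{1,j},e'_{2,k})$.
Every combination of the selected values has positive probability, so the
constraint holds at each of them. Thus $a'_{jk}$ is legal, and by
\eqref{eqn:agree} it agrees with each of $a_{jk}$, $a_{j+1,k}$, $a_{j,k+1}$
and $a_{j+1,k+1}$ wherever both are defined. Its domain contains the block
\[
Q_{jk}=[e_{1,j},e_{1,j+1}]\times[e_{2,k},e_{2,k+1}].
\]

For an integer point $z$ in the union of the blocks, choose $j^*$ with
$e_{1,j^*}$ nearest to $z_1$, and $k^*$ with $e_{2,k^*}$ nearest to $z_2$.
Both distances are at most 3, so we may place at $z$ the tile
$a_{j^*k^*}(z)$. If $z\in Q_{jk}$ then $j^*\in\{j,j+1\}$ and
$k^*\in\{k,k+1\}$, so this tile is $a'_{jk}(z)$. Any two adjacent points
lie in a common block, so the resulting pattern is legal. It covers
$\{0,\ldots,K\}^2$ because $e_{d,K}\geq K$.
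\end{proof}

\section{Undecidability} \label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma$ be the game obtained from $\Gamma_\T$ by Lemma
\ref{lem:constraint}, and put $\G=\G_\Gamma$ and $\HH=\HH_\Gamma$. These
graphs are computable from $\T$.

If $\T$ tiles the plane, then $\Gamma$ is universally winnable by
Proposition \ref{prop:win} and Lemma \ref{lem:constraint}(a). Theorem
\ref{thm:games} then gives (a). If $\T$ does not tile the plane, then
$\Gamma$ is not winnable, by Proposition \ref{prop:tile} and Lemma
\ref{lem:constraint}(b). Theorem \ref{thm:games} then gives some
$P\in\M(\G)\setminus\M(\HH)$ on a finite state-space. Modify the equations
for $P$ so that each vertex, independently with probability $\epsilon$,
takes a uniformly random value instead. The new law is strictly positive,
lies in $\M(\G)$, and tends to $P$ as $\epsilon\to0$. Since $\M(\HH)$ is
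closed, this proves (b).

To make the first graph a DAG, use the canonical DAG $\bar\G$ with all its
vertices observed. Form $\HH^+$ by adding the extra vertices of $\bar\G$ to
$\HH$ one at a time, each as a child of all the vertices already present.
By Lemma \ref{lem:sample}, a law belongs to $\M(\HH^+)$ if and only if its
margin on the original vertices belongs to $\M(\HH)$. So (a) passes to the
pair $(\bar\G,\HH^+)$. In case (b), Lemma \ref{lem:finite} extends $P$ to a
law in $\M(\bar\G)\setminus\M(\HH^+)$ on a finite state-space, and this can
be made strictly positive as before.

The theorem of \citet{berger66} now shows that $\preceq$ is
$\Pi^0_1$-hard. It belongs to $\Pi^0_1$ because, by Lemma
\ref{lem:finite}, one can test the finite state-spaces in turn until a
failure is found.
\end{proof}

\begin{rmk} \label{rmk:ineq}
Let $\HH^\circ$ be $\HH$ with the faces $\{h_g,v_g,w_g\}$ added. Then
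$\M(\G)\subseteq\M(\HH^\circ)$ for every tile set. The graphs $\HH$ and
$\HH^\circ$ have the same directed edges and the same faces of size two.
They therefore have the same nested Markov model and, by \citet{evans18},
the same equality constraints on finite state-spaces. So members of
$\M(\G)$ can violate only the inequality constraints of $\HH$. The
undecidability comes from the difference between a three-vertex hyper-edge
and a triangle of bidirected edges, which is the difference that
\citet{evans16} introduced mDAGs to record.
\end{rmk}

\begin{cor} \label{cor:main}
\begin{enumerate}[(a)]
\item Inclusion of marginal models is also undecidable when every variable
has state-space $\mathbb{N}$, when every variable has state-space
$\mathbb{R}$, and when it is required on all state-spaces.
\item No sound and recursively enumerable system of rules derives every
true relation $\G\preceq\HH$.
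\item There is no computable function $b$ such that, whenever
$\G\not\preceq\HH$ for graphs on $n$ vertices, inclusion fails on a
state-space with at most $b(n)$ states per variable.
\item If ZFC is consistent, there are a DAG $\G$ and an mDAG $\HH$ for
which $\G\preceq\HH$ is true but not provable in ZFC.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Membership of a finitely supported law in a model is unaffected by
enlarging the state-space, so both parts of Theorem \ref{thm:main} apply.

(b) Such a system would make a $\Pi^0_1$-complete set recursively
enumerable.

(c) Such a function would decide $\preceq$, by Lemma \ref{lem:finite}.

(d) Every false inclusion is refuted by a finite computation, and so is
refutable in ZFC. If ZFC is consistent it therefore proves only true
inclusions, and (b) applies, even when $\G$ is restricted to be a DAG.
\end{proof}

Part (b) covers any finite list of graphical transformations with
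checkable conditions, including transformations that introduce auxiliary
vertices. So there is no effective counterpart for mDAGs of the theorem of
\citet{chickering02}. We also obtain a result on Markov equivalence in the
presence of known conditional independences.

\begin{cor} \label{cor:relative}
Given a DAG $\D$ and mDAGs $\HH_1,\HH_2$ on the same vertices, it is
undecidable whether
\[
\M(\HH_1)\cap\M(\D)=\M(\HH_2)\cap\M(\D)
\]
on every finite state-space. This holds even if $\HH_1$ and $\HH_2$ differ
only in faces of size three.
\end{cor}

\begin{proof}
Take $\D=\bar\G$, $\HH_1=\HH^+$ and $\HH_2=(\HH^\circ)^+$. By Remark
\ref{rmk:ineq} the right-hand side is $\M(\D)$, so equality holds if and
only if $\bar\G\preceq\HH^+$.
\end{proof}

\section{Discussion} \label{sec:discuss}

An mDAG determines its marginal model, but the order that these models
induce on mDAGs cannot be computed. The tractability of DAG, ordinary
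Markov and nested Markov models does not survive the addition of
inequality constraints. Classifications for small numbers of vertices
remain possible, as do comparisons on a given state-space. What Corollary
\ref{cor:main} rules out is a single method that covers all graphs and all
finite state-spaces.

We have not settled the decidability of Markov equivalence itself, that
is, of $\M(\G)=\M(\HH)$ on all finite state-spaces with no background
independences. In our pairs the reverse inclusion always fails, since
$\HH_\Gamma$ allows the sources to be dependent. Equivalence could be
easier than inclusion, because each graph must then reproduce every use
that the other makes of its latent variables.

The graphs $\HH_\Gamma$ are large, and so are some of their facets. It
would be useful to know whether inclusion is decidable when every latent
variable has two children, or when every observed variable has at most one
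latent parent. A further open case is that of a complete DAG $\G$, where
the question is whether a given mDAG imposes any constraint at all on
discrete variables.

\appendix

\section{Technical Proofs}

\subsection{Proof of Lemma \ref{lem:finite}}

Let $d=|\X_V|$, and take a representation \eqref{eqn:sep} of $P$. Let $U$
be one of its latent variables or errors, and let $P_u$ be the law obtained
by fixing $U=u$. Then $P=\E P_U$. The mean of a bounded random vector lies
in the convex hull of its range. By Carath\'eodory's theorem, $P$ is
therefore a mixture of at most $d$ of the laws $P_u$. So $U$ can be
replaced by a variable with at most $d$ values, leaving everything else
unchanged. Do this for each latent variable and error in turn.

There are now finitely many choices of structural functions. For each, the
observed law is a polynomial with integer coefficients in the
probabilities of the latent variables and errors. Thus $\M(\G)$ is a
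computable finite union of polynomial images of products of simplices. It
is compact, and an inclusion between two such sets is a first-order
statement about the reals, which is decidable \citep{tarski51}. \qed

\subsection{Proposition \ref{prop:win} for General Laws}

This extension is needed only for the statements about uncountable
state-spaces. Write the law of each source as a mixture of a discrete part
and an atomless part. Call a coordinate of a register value
\emph{diffuse} if it is not an atom of the law of its source. Give level 0
to register values that have a diffuse coordinate.

The choosers act as before when all the coordinates that they see are
atoms, and the painters use the same rule in every case. Surveyor $d$
chooses $(-4,1)$ if $N_d$ has a diffuse coordinate, and $(4,1)$ if only
$N_d'$ has one. The constraint is vacuous in both cases. Append to each key
an independent uniform variable $\kappa_g'\in\mathbb{R}/\mathbb{Z}$.

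To deal a pair of registers, first decide for each source, independently
and with the correct probabilities, whether it is to be drawn from its
discrete or its atomless part. If all twelve are discrete, use the
construction in the main text, applied to the discrete parts.

Otherwise the active guessers $g_1,\ldots,g_{48}$ see a register with a
diffuse coordinate. Let $j$ be its first such coordinate. Draw the other
eleven sources independently from their selected parts, and let $\xi$ be
the value of the target. Fix in advance a Borel injection $e$ of the
target's state-space into $\mathbb{R}/\mathbb{Z}$. Fix also an isomorphism
$\psi$, modulo null sets, from the uniform law on
$(\mathbb{R}/\mathbb{Z})^{48}$ to the atomless part of source $j$. Give
source $j$ the value
\[
\psi\big(e(\xi)+\kappa'_{g_1},\ \ldots,\ e(\xi)+\kappa'_{g_{48}}\big).
\]
This is a one-time pad: the value has the required law, and is independent
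of the other eleven. A guesser who sees a diffuse coordinate finds the
first one, applies $\psi^{-1}$, and subtracts its key from its own
component. It obtains $e(\xi)$, and hence $\xi$. A guesser who sees only
atoms uses the discrete rule, and is active only if all twelve sources are
discrete. So the sources have the required product law, and the strategy
wins. \qed

\end{document}
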